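\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Multiplicity one and sharp area estimates\\ for embedded CMC hypersurfaces}
\author{Claude}
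\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that connected embedded hypersurfaces of constant mean curvature $H>0$ with bounded area and index subconverge with multiplicity one in a closed manifold of any dimension $n\ge 3$. Multiplicity one persists with no bound on the index, except on a part of the limit which has even multiplicity and zero mean curvature. For $n\le 7$ we bound the area of a separating hypersurface by $C(1+\mathrm{index})^{1/(n-1)}$, and for $4\le n\le 7$ we show that this rate is attained for each fixed $H$. Finally, for $n\le7$, the index controls the area in every metric if and only if the first Betti number of the ambient manifold vanishes.

\smallskip
\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 53C42.

\smallskip
\noindent{\it Key words and phrases:} Constant mean curvature, multiplicity one, Morse index, area estimates.
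\end{abstract}

\section{Introduction}

We fix a closed connected Riemannian manifold $N$ of dimension $n\ge 3$ and a number $H>0$. As in \cite{BST}, the term \emph{$H$-hypersurface} is reserved for hypersurfaces of constant mean curvature $H$ which are closed, connected and embedded. We write $|M|$ for the area of $M$ and $\Ind(M)$ for its Morse index.

Bourni, Sharp and Tinaglia \cite[Theorem 1.1]{BST} proved that, for $3\le n\le7$, a sequence of $H$-hypersurfaces with bounded area and bounded index has a subsequence converging with multiplicity one. The limit is \emph{effectively embedded}: near each point it is either one embedded disc of mean curvature $H$, or two such discs which meet only tangentially and with opposite mean curvature vectors. The common points of two such discs are called \emph{touching points}.

Their theorem has hypotheses on the dimension, the index and the area, and we examine all three. Our first result removes the restriction on the dimension and identifies what the index bound is needed for.

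\begin{theorem}\label{thm:main}
Let $n\ge 3$ and let $\{M_k\}$ be a sequence of $H$-hypersurfaces in $N^n$ with $\sup_k|M_k|<\infty$. After passing to a subsequence, $M_k$ converges to an integral varifold $V$ with the following properties.
\begin{enumerate}
\item[(i)] $V=\mathbf v(M_\infty)+2W$, where $W$ is an integral varifold and $\mathbf v(M_\infty)$ is the multiplicity one varifold of a smooth embedded hypersurface $M_\infty$ of mean curvature $H$, possibly empty or non-compact. Near each point of $M_\infty$ the convergence is smooth with multiplicity one. The mean curvature of $V$ vanishes $\|W\|$-almost everywhere.
\item[(ii)] If also $\sup_k\Ind(M_k)<\infty$, then $W=0$, and $\overline{M_\infty}$ is effectively embedded outside a closed set $\mathcal S$ of Hausdorff dimension at most $n-8$, empty if $n\le 7$. Away from $\mathcal S$ and from finitely many touching points, the convergence is smooth with multiplicity one on each disc.
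\end{enumerate}
\end{theorem}

The main point is that the $M_k$ need not separate $N$, so that a priori several sheets with the \emph{same} orientation could collapse onto each other. Let $\gap(M)$ be the least length of a path which leaves $M$ on its mean convex side and returns to $M$ from the other side, with $\gap(M)=\infty$ if $M$ separates (Definition \ref{def:gap}). The following estimate, which involves neither the index nor the curvature of $M$, rules out such a collapse.

\begin{theorem}\label{thm:gap}
Let $n\ge3$. There is $C=C(N,H)$ such that every $H$-hypersurface $M\subset N$ satisfies
\[
\gap(M)\ \ge\ \exp\big(-\exp(C|M|)\big).
\]
\end{theorem}

We turn to the area hypothesis. For $n=3$ the area of a separating $H$-surface is bounded by an unspecified function of its index \cite[Theorem 1.4]{BST}; see also Saturnino \cite{Sat}. We obtain an explicit bound in all the dimensions considered in \cite{BST}.

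\begin{theorem}\label{thm:area}
Let $3\le n\le 7$. There are $r_0=r_0(N)>0$ and $C=C(N,H)$ such that every $H$-hypersurface $M\subset N$ satisfies
\[
|M|\le C\Big(1+\frac1{\gap(M)}\Big)\big(1+\Ind(M)\big)^{\frac1{n-1}} .
\]
In particular $|M|\le C(1+\Ind(M))^{1/(n-1)}$ if $M$ separates $N$. Whether or not $M$ separates, this last bound holds for the area of each component of $M\cap B_{r_0}(p)$, $p\in N$.
\end{theorem}

\begin{corollary}\label{cor}
Let $3\le n\le7$ and let $\{M_k\}$ be $H$-hypersurfaces in $N$ with $\sup_k\Ind(M_k)<\infty$.
\begin{enumerate}
\item[(a)] The areas $|M_k|$ are bounded if and only if $\inf_k\gap(M_k)>0$. In particular, if each $M_k$ separates, as is always the case when $b_1(N)=0$, then Theorem \ref{thm:main} holds without the area hypothesis.
\item[(b)] In general, let $\Sigma_k$ be any component of $M_k\cap B_{r_0}(p)$. In the complement of a finite subset of $B_{r_0}(p)$, a subsequence of $\Sigma_k$ converges smoothly and with multiplicity one to a (possibly empty) effectively embedded hypersurface.
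\end{enumerate}
\end{corollary}

The next theorem shows that these results are sharp.

\begin{theorem}\label{thm:ex}
Fix $H>0$.
\begin{enumerate}
\item[(a)] For $n\ge4$ the flat torus $\R^n/\Z^n$ contains separating $H$-hypersurfaces $M_k$ with $|M_k|\to\infty$ and $|M_k|\ge c\,(1+\Ind(M_k))^{1/(n-1)}$, where $c>0$ is independent of $k$. It also contains a sequence of bounded area for which $W\neq0$ in Theorem \ref{thm:main}.
\item[(b)] Every closed manifold of dimension $n\ge3$ with $b_1>0$ has a smooth metric for which there are mutually isotopic $H$-hypersurfaces $M_k$ with $\Ind(M_k)=0$, uniformly bounded second fundamental forms and $|M_k|\to\infty$.
\end{enumerate}
\end{theorem}

Thus the area hypothesis of \cite[Theorem 1.1]{BST} can be dropped for all metrics on $N$ exactly when $b_1(N)=0$.

\begin{remark}
Theorem \ref{thm:area} and Corollary \ref{cor} use the stable Bernstein theorem in $\R^n$, which for $n=7$ is the subject of the recent preprint \cite{HLW}. The other results do not use it. We prove no area estimate for $n\ge8$. We do not claim that the rate in Theorem \ref{thm:area} is attained for $n=3$, or that the double exponential in Theorem \ref{thm:gap} is optimal.
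\end{remark}

The regularity of limits of stable CMC hypersurfaces in all dimensions is due to Bellettini and Wickramasekera \cite{BW}, building on \cite{SS}. Their theory allows higher multiplicity, so the new content of Theorem \ref{thm:main}(ii) is the multiplicity statement for $n\ge8$. For \emph{boundaries} in Euclidean space, the analogue of Theorem \ref{thm:main}(i) goes back to Sch\"atzle \cite{Sch}. Theorem \ref{thm:gap} reduces the general case to that of boundaries. Its starting point is that a power of the distance between two minimal hypersurfaces is a supersolution, a fact due to Colding and Minicozzi \cite{CM26}. We prove the CMC version that we need, apply it to consecutive lifts of $M$ in a cyclic cover, and deduce a Harnack inequality for the logarithm of the distance. This replaces the construction of stable barriers in \cite[Section 4]{BST}.

As in Meeks--Tinaglia \cite{MT} and in \cite{BST}, the area estimate compares area with the volume of a one-sided neighbourhood. Their maximum principle argument, used in one ball at a time, suggests that a layer of the mean convex region has thickness at least the square of the radius of the ball. At the natural radius $\Ind(M)^{-1/n}$ this would give the exponent $2/n$. We reach the smaller exponent $1/(n-1)$ by integrating the equation for the thickness over all the layers at once.

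Theorem \ref{thm:area} is proved in Section \ref{sec:area}, Theorems \ref{thm:gap} and \ref{thm:main} and Corollary \ref{cor} in Section \ref{sec:mult}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

Put $m=n-1$, and fix $K\ge0$ such that the sectional curvature of $N$ is at least $-K$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$ and $H$.

An $H$-hypersurface $M$ has a unit normal $\nu$ for which the mean curvature vector (the trace of the second fundamental form $A$) is $H\nu$. By $\Ind(M)$ we mean the index of
\[
Q(f)=\int_M|\nabla f|^2-\big(|A|^2+\Ric_N(\nu,\nu)\big)f^2 .
\]
It differs by at most one from the index for volume-preserving variations \cite[Lemma 2.2]{BST}. We say that $M$ is \emph{strongly stable} in an open set $U$ if $Q\ge0$ on $C_c^\infty(M\cap U)$. There are at most $\Ind(M)$ disjoint open sets in which $M$ is not strongly stable.

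Fix $r_0\in(0,1)$, small in terms of the curvature of $N$, with $4r_0$ less than the injectivity radius. Let $M$ be an $H$-hypersurface in $N$ or in a Riemannian covering of $N$, and let $0<r\le r_0$. The monotonicity formula \cite[\S17]{Sim} gives
\begin{equation}\label{eq:mono}
|M\cap B_r(p)|\le Cr^m|M\cap B_{r_0}(p)|\ \ \text{for all }p,\qquad
|M\cap B_r(x)|\ge cr^m\ \ \text{for }x\in M.
\end{equation}
We also use the Sobolev and mean value inequalities of Michael and Simon \cite{MS}, which apply after embedding $N$ isometrically in a Euclidean space. For $M\subset N$ and Lipschitz $F\ge0$ they state that
\begin{gather}
\|F\|_{L^{m/(m-1)}(M)}\le C\int_M\big(|\nabla F|+F\big),\label{eq:sob}\\
F(x)\le Cr^{-m}\int_{M\cap B_r(x)}F\quad\text{if $x\in M$ and $\Delta F\ge0$ weakly on $M\cap B_r(x)$.}\label{eq:mvi}
\end{gather}

The stable Bernstein theorem says that a complete, connected, two-sided stable minimal hypersurface immersed in $\R^n$, $3\le n\le7$, is a hyperplane. See \cite{dCP,FCS,Pog} for $n=3$, and \cite{CL}, \cite{CLMS}, \cite{Maz}, \cite{HLW} for $n=4,5,6,7$ respectively. It has the following standard consequence.

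\begin{lemma}\label{lem:curv}
Let $3\le n\le 7$ and let $M$ be an $H$-hypersurface in a Riemannian covering of $N$. If $x\in M$, $s\le r_0$ and $M$ is strongly stable in $B_s(x)$, then $|A|(x)\le C/s$.
\end{lemma}

\begin{proof}
Given a sequence of counterexamples, rescale by $|A|$ about points maximising $|A|\dist(\cdot,\partial B_s(x))$. A pointed subsequential limit is a complete two-sided stable minimal immersion in $\R^n$ with $|A|=1$ at the base point. This contradicts the stable Bernstein theorem.
\end{proof}

In arbitrary dimension we use the following result. Its first assertion is contained in \cite[Theorems 1.1 and 1.2]{BW}. The second is the sheeting theorem of Schoen and Simon \cite[Theorem 1]{SS}; see \cite{BCW} for its CMC form.

\begin{theorem}\label{thm:BW}
Let $\Sigma_k$ be smooth, properly embedded, strongly stable hypersurfaces of mean curvature $H$ in a small ball of $N$. Suppose that they have bounded area and converge to a varifold $V$. Outside a closed set of Hausdorff dimension at most $n-8$, empty if $n\le7$, $\spt V$ is locally one embedded disc or two embedded discs meeting only tangentially. Near each point where $\spt V$ has this form, the second fundamental forms of the $\Sigma_k$ are uniformly bounded.
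\end{theorem}

\begin{definition}\label{def:gap}
Suppose that the $H$-hypersurface $M$ does not separate $N$. Cut $N$ along $M$ and glue copies of the result end to end, to obtain an infinite cyclic cover $\widehat N\to N$. The preimage of $M$ consists of isometric copies $M^j$, $j\in\Z$, each separating $\widehat N$. We number them so that $\nu$ points from $M^j$ towards $M^{j+1}$, and set
\[
\gap(M)=\dist_{\widehat N}(M^0,M^1).
\]
If $M$ separates $N$ we set $\widehat N=N$, $M^0=M$ and $\gap(M)=\infty$.
\end{definition}

In both cases $M^0$ bounds an open subset of $\widehat N$ into which $\nu$ points. In the first case $\dist(M^i,M^j)\ge|i-j|\gap(M)$, and the existence of the cover forces $b_1(N)>0$.

The next lemma is used in both of the following sections. For $H=0$ compare \cite{CM26}.

\begin{lemma}\label{lem:dist}
Let $\Sigma,\Sigma'\subset\widehat N$ be hypersurfaces with unit normals $\nu,\nu'$ and mean curvature vectors $H\nu,H\nu'$, and let $\rho=\dist(\cdot,\Sigma')|_\Sigma$. Let $x\in\Sigma$ be a point at which $\rho$ has a second order Taylor expansion. Suppose that $d=\rho(x)>0$ is realised by a unit speed geodesic $\gamma$ from an interior point $y\in\Sigma'$ to $x$ with $\gamma'(0)=\nu'(y)$. Put $b=\la\gamma'(d),\nu(x)\ra$. Then, at $x$,
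\[
|\nabla\rho|^2=1-b^2,\qquad
\Delta\rho\le\frac{m-1}{m}\,\frac{(1-|b|)^2}{\rho}+mK\rho-H(|b|-b).
\]
\end{lemma}

\begin{proof}
Choose parallel orthonormal fields $E_1,\dots,E_m$ normal to $\gamma$, and an orthonormal basis $e_1,\dots,e_m$ of $T_x\Sigma$, such that the part of $e_i$ normal to $\gamma$ is $b_iE_i(d)$, where $b_1=|b|$ and $b_2=\dots=b_m=1$. Set
\[
a=1-\frac{1-|b|}{m}.
\]
For each $i$, vary $\gamma$ through paths whose initial point follows the geodesic of $\Sigma'$ with velocity $aE_i(0)$ and whose end point follows the geodesic of $\Sigma$ with velocity $e_i$. We arrange that the normal part of the variation field is $(a+(b_i-a)t/d)E_i(t)$, which has length at most one.

The length $\ell_i$ of the varied path bounds from above the value of $\rho$ at its end point, with equality for $\gamma$. Hence $e_i(\rho)=\ell_i'(0)=\la e_i,\gamma'(d)\ra$, which gives the first formula, and $\nabla^2\rho(e_i,e_i)\le\ell_i''(0)$. Summing the second variation formula for length over $i$ gives
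\[
\Delta\rho\le\frac{(|b|-a)^2+(m-1)(1-a)^2}{d}+mKd+Hb-Ha^2 .
\]
The numerator equals $\frac{m-1}m(1-|b|)^2$. Since $m\ge2$, we have $a^2\ge1-\frac2m(1-|b|)\ge|b|$.
\end{proof}

The distance to a closed set is locally semiconcave where it is positive, and so is its restriction to a smooth hypersurface. It therefore has a second order expansion almost everywhere, and the singular part of its distributional Laplacian is non-positive. Consequently the upper bounds for $\Delta\rho$ that we derive from Lemma \ref{lem:dist} hold in the weak sense.

\section{Area estimate}\label{sec:area}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Let $I=\Ind(M)$ and $\Theta=\sup_{p\in\widehat N}|M^0\cap B_{r_0}(p)|$, which is finite. It suffices to show that
\begin{equation}\label{eq:goal}
\Theta\le C(1+I)^{1/m}.
\end{equation}
Indeed, $N$ is covered by a fixed number of balls of radius $r_0$. Each ball of this radius lifts isometrically to $\widehat N$, where it meets at most $1+2r_0/\gap(M)$ of the $M^j$, and each component of $M$ in the ball lifts into a single $M^j$.

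From now on we work in $\widehat N$ and write $M$ for $M^0$. Thus $M=\partial\Omega$ with $\nu$ pointing into $\Omega$. Put
\[
s=\sigma(1+I)^{-1/m},\qquad \tau=\eps s,
\]
where $\sigma,\eps\in(0,1)$ are small constants depending only on $N$ and $H$.

Take a maximal disjoint family of balls of radius $s$ in which $M$ is not strongly stable. Let $P$ be the set of their centres and $P_t$ its open $t$-neighbourhood. Then $P$ has at most $I$ points. By \eqref{eq:mono} we can fix $\sigma\le r_0/5$ so that
\begin{equation}\label{eq:bad}
|M\cap P_{5s}|\le CIs^m\Theta\le\tfrac12\Theta .
\end{equation}
By maximality and Lemma \ref{lem:curv}, $|A|\le C/s$ on $M\setminus P_{2s}$.

On $M'=M\setminus\overline{P_{3s}}$ we measure the thickness of $\Omega$ as follows. Let $u(x)$ be the infimum of $\tau$ and of the lengths of all non-zero $v\in T_x\widehat N$ with $\exp_xv\in M$ and $\la v,\nu(x)\ra\ge|v|/2$.

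\begin{claim}\label{cl:u}
If $\eps$ is small enough, then $u$ is positive and locally Lipschitz on $M'$, and
\begin{equation}\label{eq:u}
\Delta u\le\frac{|\nabla u|^2}{\tau}-H\qquad\text{weakly on }\{u<\tau\}.
\end{equation}
Moreover, for each open set $U\subset\widehat N$ with $\tau$-neighbourhood $U_\tau$,
\begin{equation}\label{eq:vol}
\int_{M'\cap U}u\le C\vol(U_\tau).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:u}]
The constants in this proof do not depend on $\eps$. Fix $x\in M'$ and take normal coordinates at $x$ with $\nu(x)$ pointing vertically upwards. Since $|A|\le C/s$ on $M\cap B_s(x)$, about each point of $M\cap B_{4\tau}(x)$ the hypersurface contains a graph of radius $cs$ over its tangent plane. This graph cannot cross the one through $x$, so the tangent plane makes an angle $O(\sqrt\eps)$ with the horizontal.

Hence $M\cap B_{4\tau}(x)$ is covered by finitely many disjoint \emph{sheets}. These are graphs contained in $M$, over a common horizontal disc of radius $cs$, of functions whose Hessians are at most $C/s$ and whose slopes over the disc of radius $4\tau$ are $O(\sqrt\eps)$. Let $\Sigma$ be the sheet through $x$, and let $\Sigma'$ be the next sheet above it, if there is one.

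Consider a geodesic of length less than $\tau$ which leaves $\Sigma\cap B_\tau(x)$ at an angle at most $\pi/3$ with $\nu$. It stays above $\Sigma$, so it can first return to $M$ only on $\Sigma'$. Conversely, a shortest geodesic of length less than $\tau$ from $\Sigma\cap B_\tau(x)$ to $\Sigma'$ is orthogonal to $\Sigma'$, and hence almost vertical. Therefore
\[
u=\min\{\tau,\dist(\cdot,\Sigma')\}\qquad\text{near }x,
\]
with $u=\tau$ if there is no $\Sigma'$. In particular $u$ is positive and locally Lipschitz.

Suppose that $u(x)<\tau$. The interior of a shortest geodesic from $\Sigma'$ to $x$ lies in $\Omega$, so the geodesic leaves $\Sigma'$ in the direction of $\nu$. Thus Lemma \ref{lem:dist} applies at almost every such $x$, with $b$ close to $-1$.

Let $\delta>0$ be the difference of the functions defining $\Sigma'$ and $\Sigma$. Then $\delta(0)\le2u(x)$ and $|D^2\delta|\le C/s$. Taylor's formula at distance $c\sqrt{s\delta(0)}$, together with the positivity of $\delta$, gives $|D\delta(0)|^2\le Cu(x)/s$. The sheet $\Sigma$ is horizontal at $x$, so the slope of $\Sigma'$ at the point nearest to $x$ is at most $C\sqrt{u(x)/s}$. Hence $|\nabla u|^2=1-b^2\le Cu/s$ at $x$, and
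\[
\frac{(1-|b|)^2}{u}\le\frac{|\nabla u|^4}{u}\le C\eps\,\frac{|\nabla u|^2}{\tau}.
\]
For small $\eps$ we have $C\eps\le1$ and $mKu-2|b|H\le-H$. Lemma \ref{lem:dist} now gives \eqref{eq:u}.

For any $x\in M'$ and $0<t<u(x)/3$, the point $x$ is the unique point of $M$ nearest to $z=\exp_x(t\nu)$. Indeed, the other points of $\Sigma$ are farther from $z$ by the curvature bound, the lower sheets are separated from $z$ by $\Sigma$, and the higher sheets are at distance at least $u(x)-t>t$. So the map $(x,t)\mapsto\exp_x(t\nu)$ is injective on $\{x\in M',\ 0<t<u(x)/3\}$. Its Jacobian is at least $1/2$ for small $\eps$, and \eqref{eq:vol} follows.
\end{proof}

Fix such an $\eps$, and let $p\in\widehat N$. The points of $P$ are $2s$-separated, so the balls of radius $5s$ about them have bounded overlap. A product of radial cut-off functions therefore gives a smooth function $0\le\phi\le1$, compactly supported in $B_{2r_0}(p)\setminus\overline{P_{3s}}$ and equal to one on $B_{r_0}(p)\setminus P_{5s}$, whose ambient first and second derivatives are bounded by $C+Cs^{-2}\mathbf 1_{P_{5s}}$. As $M$ has mean curvature $H$, the same bound holds for $|\Delta\phi|$ on $M$.

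Test \eqref{eq:u} with $\phi(1-u/\tau-\eta)_+$ and let $\eta\downarrow0$. This gives
\[
\int_M\phi\frac{|\nabla u|^2}{\tau}-\int_M\Big\la\nabla\phi,\nabla\Big(u-\frac{u^2}{2\tau}\Big)\Big\ra
\le\int_M\phi\Big(1-\frac u\tau\Big)\Big(\frac{|\nabla u|^2}{\tau}-H\Big).
\]
The gradient term on the right is absorbed by the first term on the left. Integrating by parts once more,
\[
H\int_M\phi\Big(1-\frac u\tau\Big)\le-\int_M\Big(u-\frac{u^2}{2\tau}\Big)\Delta\phi\le\int_Mu\,|\Delta\phi| .
\]
Every term other than $H\int_M\phi$ now carries a factor $u$, so it can be estimated by \eqref{eq:vol}, however many sheets there are. Using $Is^{n-1}\le1$, we find
\[
H\big|M\cap B_{r_0}(p)\setminus P_{5s}\big|\le\int_Mu\Big(\frac{H\phi}{\tau}+|\Delta\phi|\Big)
\le\frac C\tau+\frac{C}{s^2}\vol(P_{6s})\le\frac Cs+CIs^{n-2}\le\frac Cs .
\]
Adding \eqref{eq:bad} and taking the supremum over $p$ gives $\Theta\le\frac12\Theta+C/s$, which is \eqref{eq:goal}.
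\end{proof}

\section{Multiplicity analysis and compactness}\label{sec:mult}

In this section $n\ge3$ is arbitrary, except in the proof of Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume that $M$ does not separate. Identify $M$ with $M^1\subset\widehat N$, and define on it
\[
\rho=\dist(\cdot,M^0),\qquad w=-\log\rho .
\]
We must show that $\max w\le e^{C|M|}$.

A shortest geodesic from $M^0$ to a point of $M^1$ leaves $M^0$ in the direction of $\nu$, because $M^0$ separates $\widehat N$. Since $(1-|b|)^2\le1-b^2$, Lemma \ref{lem:dist} gives $\Delta\rho\le\frac{m-1}{m}|\nabla\rho|^2/\rho+mK\rho$. Equivalently,
\begin{equation}\label{eq:w}
\Delta w\ge\frac1m|\nabla w|^2-mK\qquad\text{weakly on }M.
\end{equation}

We have no Poincar\'e inequality on $M$, so the usual proof of the Harnack inequality is not available. Instead we show that each range of values of $\log w$ accounts for a definite amount of area. For $T\ge1$ put
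\[
\psi_T(t)=\min\Big\{t-T,\ \frac{T-t}{2mT}\Big\},\qquad g_T=e^{\psi_T(w)} .
\]

\begin{claim}\label{cl:window}
If $w$ takes the value $T\ge1$, then $\int_Mg_T\ge c$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:window}]
Let $1\le q\le T$ and test \eqref{eq:w} with $F=g_T^{\,q}$. We obtain
\[
\int_M\Big(\frac1m+q\psi_T'(w)\Big)F|\nabla w|^2\le mK\int_MF .
\]
As $q\psi_T'\ge-\frac1{2m}$, it follows that $\int_MF|\nabla w|^2\le2m^2K\int_MF$. By the Cauchy--Schwarz inequality,
\[
\int_M|\nabla F|\le q\int_MF|\nabla w|\le Cq\int_MF.
\]
With $\kappa=m/(m-1)$, the Sobolev inequality \eqref{eq:sob} gives
\[
\|g_T\|_{L^{\kappa q}}\le(Cq)^{1/q}\|g_T\|_{L^q}\qquad(1\le q\le T).
\]
Apply this with $q=1,\kappa,\kappa^2,\dots$ for as long as $q\le T$. Since $\prod_j(C\kappa^j)^{\kappa^{-j}}$ converges, we reach an exponent $q_*>T$ with $\|g_T\|_{L^{q_*}}\le C\|g_T\|_{L^1}$, where $C$ does not depend on $T$.

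Now let $w(x)=T$. The function $\rho$ is $1$-Lipschitz for the distance of $\widehat N$. Hence $|w-T|\le1$, and so $g_T\ge1/e$, on $M^1\cap B_r(x)$ with $r=r_0e^{-T}/2$. By \eqref{eq:mono} this set has area at least $ce^{-mT}$, where we may take $c\le1$. Therefore
\[
\|g_T\|_{L^{q_*}}\ge e^{-1}\big(ce^{-mT}\big)^{1/q_*}\ge ce^{-m-1},
\]
which proves the claim.
\end{proof}

At each point of $M$ we have $\int_1^\infty g_T\,\frac{dT}{T}\le1+2m$. Indeed, the range $T\ge w$ contributes at most $\int_w^\infty e^{w-T}dT=1$. On the range $T<w$, the substitution $y=w/T$ gives the bound $\int_1^\infty e^{-(y-1)/(2m)}dy=2m$.

Let $T_0=\max\{1,\min w\}$. Since $M$ is connected, $w$ takes every value $T$ with $T_0\le T\le\max w$. Integrating Claim \ref{cl:window} over these values against $dT/T$ yields
\begin{equation}\label{eq:harnack}
\max w\le e^{C|M|}\max\{1,\min w\}.
\end{equation}

It remains to bound $\min w$. Let $\delta=\max\rho$ and $x\in M^0$. Every point of $M^j$ is within distance $\delta$ of $M^{j-1}$. So for each integer $0\le j\le r_0/\delta$ the lift $M^{-j}$ meets $\overline{B_{r_0}(x)}$, and by \eqref{eq:mono} it has area at least $c$ in $B_{2r_0}(x)$. This ball projects injectively to $N$, so $|M|\ge cr_0/\delta$. Thus $\min w\le\log(C|M|)$, and \eqref{eq:harnack} gives $\max w\le e^{C|M|}$ with a larger $C$.
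\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Allard's compactness theorem \cite{All}, a subsequence converges to an integral varifold $V$ with bounded mean curvature $\vec H_V$. By \eqref{eq:mono}, $M_k\to\spt V$ in the Hausdorff distance. Let $\theta$ be the density of $V$.

By Theorem \ref{thm:gap} there is $r_1\in(0,r_0]$ with $2r_1<\gap(M_k)$ for all $k$. A lift of a ball $B$ of radius $r_1$ meets at most one lift of $M_k$. Hence, for every such ball, there are open sets $\Omega_k\subset B$ with
\begin{equation}\label{eq:bdry}
M_k\cap B=\partial\Omega_k\cap B,\qquad\text{with $\nu$ pointing into $\Omega_k$.}
\end{equation}

\paragraph{Part (i).}
Cover $N$ by finitely many balls of radius $r_1$, and let $B$ be one of them. Along a subsequence, $\Omega_k$ converges in $L^1$ to a set $E$ of finite perimeter in $B$. Let $\partial^*E$ be its reduced boundary in $B$ and $\nu_E$ its inner normal. For vector fields $X$ compactly supported in $B$,
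\[
\delta V(X)=\lim_{k\to\infty}H\int_{\Omega_k}\dvg X=-H\int_{\partial^*E}\la X,\nu_E\ra .
\]
So, $\|V\|$-almost everywhere in $B$, we have $\theta\vec H_V=H\nu_E$ on $\partial^*E$ and $\vec H_V=0$ off $\partial^*E$.

By a theorem of White \cite[Theorem 1.2]{Wh}, if integral cycles converge as currents, and their varifolds converge with locally bounded first variation, then the limit varifold is the varifold of the limit current plus twice an integral varifold. Hence, almost everywhere, $\theta$ is odd on $\partial^*E$ and even off $\partial^*E$. The following claim is the counterpart in $N$ of the result of \cite{Sch}.

\begin{claim}\label{cl:one}
$\theta=1$ almost everywhere on $\partial^*E$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:one}]
By Menne's theorem \cite{Men}, an integral varifold of locally bounded first variation in Euclidean space is covered, up to a null set, by countably many $C^2$ submanifolds, and its mean curvature agrees with theirs almost everywhere. Apply this after an isometric embedding of $N$, and project the submanifolds to $N$. For almost every $p\in\partial^*E$ we obtain a $C^2$ hypersurface $S\subset N$ through $p$, normal there to $\nu_E(p)$, with
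\[
\|V\|(B_r(p)\setminus S)=o(r^m),\qquad \vec H_S(p)=\frac{H}{\theta(p)}\nu_E(p).
\]
Let $f$ be a $C^2$ function near $p$ which vanishes on $S$ and has $\nabla f(p)=\nu_E(p)$. Then $\tr_{T_pS}\nabla^2f=-H/\theta(p)$. In the rest of this proof $C$ may also depend on $f$ and on $\sup_k|M_k|$.

We first show that
\[
\omega(r):=\sup_{\spt V\cap B_r(p)}f_+=o(r^2).
\]
Near $p$ we have $|\Delta_{M_k}f|\le C$. So for $y\in M_k$ near $p$, the function $f_++C\dist(\cdot,y)^2$ is subharmonic on $M_k$ near $p$. Applying \eqref{eq:mvi} and \eqref{eq:mono} and letting $k\to\infty$, we get
\[
f_+(y)\le Ct^{-m}\int_{\overline{B_t(y)}}f_+\,d\|V\|+Ct^2
\]
for $y\in\spt V$ near $p$ and small $t$. Fix $\delta\in(0,1)$ and take $t=\delta r$. As $f_+$ vanishes on $S$, for all small $r$ we have
\[
\omega(r)\le C(\delta r)^{-m}\|V\|(B_{2r}(p)\setminus S)\,\omega(2r)+C\delta^2r^2\le\tfrac18\omega(2r)+C\delta^2r^2 .
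\]
Iterating gives $\limsup_{r\to0}\omega(r)/r^2\le2C\delta^2$. Since $\delta$ is arbitrary, $\omega(r)=o(r^2)$.

Let $\eta>0$ and $\varphi=f-\eta\dist(\cdot,p)^2$. Take $C^2$ coordinates centred at $p$ whose last coordinate is $\varphi$. By the previous step, there is a small coordinate ball $Z$ about $p$ such that $\varphi<0$ on $\spt V\cap\overline Z\setminus\{p\}$. If $p_k$ maximises $\varphi$ on $M_k\cap\overline Z$, then $p_k\to p$.

The set $Z\cap\{\varphi>\varphi(p_k)\}$ is connected and disjoint from $M_k$, so it is either contained in $\Omega_k$ or disjoint from it. Because $\nabla\varphi(p)=\nu_E(p)$, the set $E$ has positive measure in $Z\cap\{\varphi>0\}$. So the first alternative holds for large $k$, and therefore $\nu(p_k)=\nabla\varphi/|\nabla\varphi|$. At the maximum point $p_k$,
\[
0\ge\Delta_{M_k}\varphi=\tr_{T_{p_k}M_k}\nabla^2\varphi+H|\nabla\varphi|\ \longrightarrow\ -\frac{H}{\theta(p)}-2m\eta+H .
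\]
Letting $\eta\to0$ gives $\theta(p)\le1$.
\end{proof}

Put $M_\infty=\{\theta=1\}$. By Allard's regularity theorem \cite{All} and elliptic estimates, near each point of $M_\infty$ the hypersurface $M_k$ is a single graph for large $k$, and these graphs converge smoothly. At $\|V\|$-almost every other point, $\theta$ is even and $\vec H_V=0$. This proves (i).

\paragraph{Part (ii).}
Let $\Ind(M_k)\le I$. Let $P_{k,j}$ be the set of centres of a maximal disjoint family of balls of radius $1/j$ in which $M_k$ is not strongly stable. Passing to subsequences, let first $k\to\infty$ and then $j\to\infty$. The sets $P_{k,j}$ converge to a set $\mathcal P$ of at most $I$ points. Every point outside $\mathcal P$ is the centre of a ball in which $M_k$ is strongly stable for all large $k$, and in this ball Theorem \ref{thm:BW} applies.

Let $p\in\spt V\setminus\mathcal P$ be a point near which $\spt V$ is one disc or two tangent discs. Near $p$ the $M_k$ have bounded curvature and area. Along any subsequence we may therefore assume that, close to $p$, they consist of a fixed number of ordered graphs converging smoothly to ordered graphs through $p$.

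By \eqref{eq:bdry}, the normals of consecutive graphs point alternately upwards and downwards. Suppose that a graph with upward normal lay below one with downward normal. Comparing the mean curvatures of their limits at $p$ would give $H\le-H$, which is false. Hence there is either one graph, or there are two with mean curvature vectors pointing away from each other. In the second case the two limit graphs solve equations with different right-hand sides, so they coincide only on a null set. Thus $\spt V$ is effectively embedded near $p$, and the convergence is smooth with multiplicity one on each disc.

By Theorem \ref{thm:BW} this applies at $\|V\|$-almost every point. So $W=0$ and $\spt V=\overline{M_\infty}$. Let $\mathcal S$ be the closed set of points of $\spt V$ near which it is not effectively embedded. For $n\ge8$, Theorem \ref{thm:BW} and the finiteness of $\mathcal P$ give $\dim\mathcal S\le n-8$. For $n\le7$ we have $\mathcal S\subset\mathcal P$, and these isolated singularities are removable by \cite[Theorem 1.1]{BST}. Finally, a point of $\mathcal P\cap\spt V$ which is neither in $\mathcal S$ nor a touching point has density one, so the convergence is smooth there by (i).
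\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorems \ref{thm:gap} and \ref{thm:area}. In (b), the areas $|\Sigma_k|$ are bounded by Theorem \ref{thm:area}. Each $\Sigma_k$ is connected and properly embedded in a ball, so it separates the ball and satisfies \eqref{eq:bdry}. The proof of Theorem \ref{thm:main}(ii) away from $\mathcal P$ is local, and it applies to $\Sigma_k$ without change.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Thin layers in a flat torus}

Doubly periodic CMC surfaces in $\R^3$ close to a double plane were constructed by Gro\ss e-Brauckmann \cite{GB} and Ritor\'e \cite{Rit}. We need their analogue in higher dimensions, with estimates. We obtain it by the usual gluing method in weighted spaces; compare Butscher and Pacard \cite{BP}. Let $\mathbb T=\R^m/\Z^m$ and write $x=(x',x_n)\in\mathbb T\times\R$.

\begin{proposition}\label{prop:cell}
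Let $m\ge3$. For every small $h>0$ there is a closed connected embedded hypersurface $\Sigma_h\subset\mathbb T\times\R$ of constant mean curvature $h$, bounding a compact region, such that
\[
\Sigma_h\subset\{|x_n|\le Ch^{1/(m-1)}\},\qquad\int_{\Sigma_h}|A|^m\le C,\qquad\lim_{h\to0}|\Sigma_h|=2.
\]
Here $C$ depends only on $m$.
\end{proposition}

\begin{proof}
The catenoid is $\mathcal C=\{|x_n|=\zeta(|x'|)\}\subset\R^n$, where $\zeta(r)=\int_1^r(t^{2m-2}-1)^{-1/2}dt$. As $m\ge3$, the limit $\zeta_\infty$ of $\zeta$ is finite, and $\zeta_\infty-\zeta(r)=O(r^{2-m})$ with the corresponding bounds on derivatives.

Let $S_\eps\subset\mathbb T\times\R$ agree with $\eps\mathcal C$ for $|x'|\le1/8$ and with $\{x_n=\pm\eps\zeta_\infty\}$ for $|x'|\ge1/4$. In between we interpolate with a fixed radial cut-off function. We orient $S_\eps$ by the normal pointing into the compact region that it bounds. It is invariant under the group $G$ generated by the $n$ coordinate reflections, and all functions below are $G$-invariant.

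Let $\varrho=\min\{|x'|,1/4\}$, so that $\varrho\ge\eps$ on $S_\eps$. After dilation by $1/\varrho(x)$, the intrinsic balls of radius $\varrho(x)/10$ about points $x\in S_\eps$ have uniformly bounded geometry. Let $\|v\|_{j,\gamma}$ be the supremum over $x$ of $\varrho(x)^\gamma$ times the $C^{j,1/2}$ norm of $v$ on this dilated ball. Fix $\gamma=1/2$, so that $0<\gamma<m-2$, and let $\mathcal L=\Delta+|A|^2$ on $S_\eps$.

\begin{claim}\label{cl:lin}
For small $\eps$, all $h\in\R$ and all $v$ with $\int_{S_\eps}v=0$,
\[
\|v\|_{2,\gamma}+|h|\le C\|\mathcal Lv-h\|_{0,\gamma+2}.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:lin}]
Otherwise there are $\eps_i\to0$ and $(v_i,h_i)$ with $\|v_i\|_{2,\gamma}+|h_i|=1$ and $\|\mathcal Lv_i-h_i\|_{0,\gamma+2}\to0$. Away from the neck a subsequence converges, on both sheets, to a solution of $\Delta v=h$ on $\mathbb T\setminus\{0\}$ with $|v|\le\varrho^{-\gamma}$ and $\int_{\mathbb T}v=0$. The singularity is removable because $\gamma<m-2$. Hence $h=0$ and $v=0$.

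By the Schauder estimates there are then points $x_i$ with $\varrho^\gamma|v_i|\ge c$ at $x_i$, and necessarily $\varrho(x_i)\to0$. Dilate by $1/\varrho(x_i)$ and pass to a limit of $\varrho(x_i)^\gamma v_i$. We obtain a non-zero function bounded by $|x'|^{-\gamma}$, which is either harmonic on $\R^m\setminus\{0\}$ or a $G$-invariant Jacobi field on a catenoid.

The first case is impossible by the removable singularity and Liouville theorems. In the second case, expand in spherical harmonics. The component of degree zero is even in $x_n$, so it is a multiple of $\la x,\nu\ra$. This function has a non-zero limit at infinity, so the component vanishes. The components of degree one vanish by $G$-invariance. A decaying component of degree $l\ge2$ is $O(|x'|^{2-m-l})$. The profile $|x'|^{1-m}$ of the horizontal translations is a positive strict supersolution of its equation, so the component vanishes by the maximum principle applied to the quotient. This is a contradiction.
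\end{proof}

The map $(v,h)\mapsto\mathcal Lv-h$, with $\int v=0$, is Fredholm of index zero. By the claim it has a uniformly bounded inverse. The mean curvature of the normal graph of $v$ over $S_\eps$ is $\mathcal H_\eps+\mathcal Lv+\mathcal Q(v)$, where $\|\mathcal H_\eps\|_{0,\gamma+2}\le C\eps^{m-1}$ and $\mathcal Q(0)=0$. By scaling,
\[
\|\mathcal Q(v)-\mathcal Q(v')\|_{0,\gamma+2}\le C\eps^{-1-\gamma}\big(\|v\|_{2,\gamma}+\|v'\|_{2,\gamma}\big)\|v-v'\|_{2,\gamma}
\]
whenever $\eps^{-1-\gamma}(\|v\|_{2,\gamma}+\|v'\|_{2,\gamma})$ is small. Since $\eps^{m-2-\gamma}\to0$, the contraction principle gives $(v,h)$, depending continuously on $\eps$, such that $\|v\|_{2,\gamma}+|h|\le C\eps^{m-1}$ and the graph of $v$ has constant mean curvature $h$.

As $|v|=o(\eps)$, the graph is embedded and lies in $\{|x_n|\le C\eps\}$. Its area tends to $2$. It satisfies $|A|\le C\eps^{m-1}\varrho^{-m}$, which gives $\int|A|^m\le C$.

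Finally, the graph meets $\{x_n=0\}$ orthogonally along a small perturbation of the sphere of radius $\eps$. Integrating $\Delta x_n=h\nu_n$ over its upper half gives $h=(|S^{m-1}|+o(1))\eps^{m-1}$. By continuity, every small $h>0$ occurs, with $\eps$ comparable to $h^{1/(m-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
For a large integer $q$, lift $\Sigma_{H/q}$ to $\R^n$ and dilate it by $1/q$. The result $\widetilde\Sigma_q$ is connected, has mean curvature $H$, is invariant under $q^{-1}\Z^m$, and lies in the slab $\{|x_n|\le Cq^{-m/(m-1)}\}$. Its quotients in $\R^n/\Z^n$ converge, as $q\to\infty$, to the torus $\{x_n=0\}$ with multiplicity two. This is the sequence with $W\neq0$.

Now take coprime integers $a,b$ such that $L=\sqrt{a^2+b^2}$ is a large integer. Place $\widetilde\Sigma_q$ in $\R^n$ using the orthonormal frame
\[
f_1=\frac{ae_1+be_2}{L},\qquad f_i=e_{i+1}\ \ (2\le i\le m),\qquad f_n=\frac{-be_1+ae_2}{L}.
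\]
The lattice $\Z^n\cap f_n^\perp$ is generated by $Lf_1,f_2,\dots,f_m$, so it has index $Lq^m$ in the period lattice of $\widetilde\Sigma_q$. The quotient of the slab $\{|\la x,f_n\ra|<1/(2L)\}$ by $\Z^n\cap f_n^\perp$ embeds in $\R^n/\Z^n$.

Choose $q=\lceil C_0L^{(m-1)/m}\rceil$, with $C_0$ so large that $\widetilde\Sigma_q$ lies in this slab. Its image is a separating $H$-hypersurface $M\subset\R^n/\Z^n$ made of $Lq^m$ cells. Thus $|M|=(2+o(1))L$ and, by scale invariance,
\[
\int_M|A|^m\le CLq^m\le CL^m.
\]

By \eqref{eq:sob} we have $\|f\|^2_{L^{2m/(m-2)}}\le C\int_M(|\nabla f|^2+f^2)$. Under this inequality, the Cwikel--Lieb--Rozenblum estimate \cite{LY,LS} bounds the number of negative eigenvalues of $-\Delta+1-U$, for $U\ge0$, by $C\int_MU^{m/2}$. Taking $U=1+|A|^2$ gives $1+\Ind(M)\le CL^m\le C|M|^{n-1}$.
\end{proof}

\subsection{Stable spirals}

The hypersurfaces constructed here wind more and more often around a fixed hypersurface, like the minimal tori of Colding and Minicozzi \cite{CM99}.

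\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
As $b_1(N)>0$, there are a closed connected two-sided hypersurface $\Gamma\subset N$ and an embedded loop which crosses $\Gamma$ once, transversally. A tube about the loop is the mapping torus of an orthogonal map of an $m$-disc. It has a coordinate $z\in\R/\Z$, which we choose so that $\Gamma$ meets the tube in $\{z=0\}$. We extend $z$ to a collar $\Gamma\times(-\frac14,\frac14)$, compatibly with the local product structure of the tube.

On a radial shell $Y$ of the tube, choose a radial coordinate $r\in[-2\beta,2\beta]$, increasing outwards, with $\beta>0$ small. Give $Y$ the metric
\[
dr^2+\lambda(r)^2dz^2+g_{S^{n-2}},\qquad\lambda(r)=e^{Hr+r^2},
\]
and extend it arbitrarily to a metric $g$ on $N$.

\paragraph{The spirals.}
A graph $z=z(r)$ in $Y$ has mean curvature $H$ with respect to its upward normal exactly when $S=\lambda z'/\sqrt{1+\lambda^2z'^2}$ satisfies $(\lambda S)'=H\lambda$. This gives the solutions $z'=\Phi(r,a)$, where $a$ is a constant and
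\[
\Phi(r,a)=\frac{S_a}{\lambda\sqrt{1-S_a^2}},\qquad S_a(r)=\frac1{\lambda(r)}\Big(a+H\int_0^r\lambda\Big).
\]
For small $\beta$ and $a$ near $1$ we have $S_a>0$ and
\[
\lambda(1-S_a)=1-a+\int_0^r2t\lambda(t)\,dt .
\]
Hence $\Phi$ is smooth for all $r$ when $a<1$, and it is smooth across $a=1$ when $|r|\ge\beta/2$. Moreover $\partial_a\Phi>0$, and $\int_{-\beta}^\beta\Phi(r,a)\,dr\to\infty$ as $a\uparrow1$. So for all large integers $k$ there are $a_k<1$, with $a_k\to1$, such that
\begin{equation}\label{eq:match}
\int_{-\beta}^{\beta}\Phi(r,a_k)\,dr=2(1-a_k)+k .
\end{equation}

\paragraph{Closing up.}
The set $\Gamma\setminus\{|r|<\beta\}$ consists of an inner disc, bounded by $\{r=-\beta\}$, and an outer part, bounded by $\{r=\beta\}$. Using the upper sign on the outer part and the lower sign on the disc, let $\Gamma_a$ be the graph of
\[
z_a=\pm(1-a)+\chi(r)\int_{\pm\beta}^r\Phi(t,a)\,dt .
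\]
Here $\chi$ equals one for $\beta\le|r|\le\beta'$, for some $\beta'>\beta$. It is supported so close to $\{|r|=\beta\}$ that $|\partial_az_a|\ge\frac12$ and $|z_a|<\frac14$ for $a$ near $1$. The $\Gamma_a$ then foliate a neighbourhood of $\Gamma_1$ in $N\setminus\{|r|<\beta\}$, and they have mean curvature $H$ in $\{|r|\le\beta'\}$.

We modify $g$ twice, leaving it unchanged in $\{|r|\le\beta'\}$. First, multiply it by a conformal factor which equals one on $\Gamma_1$ and whose normal derivative is chosen so that $\Gamma_1$ has mean curvature $H$. The leaves near $\Gamma_1$ then have mean curvature given by a smooth positive function $h$, with $h=H$ in $\{|r|\le\beta'\}$. Second, replace $g$ by
\[
g+\eta(a)\big((h/H)^2-1\big)\,\nu^\flat\otimes\nu^\flat ,
\]
where $\nu$ is the unit normal of the foliation and $0\le\eta\le1$ is a cut-off function with small support, equal to one near $a=1$. Stretching the normal direction of a foliation by a positive function divides the mean curvature of the leaves by that function. So every $\Gamma_a$ with $a$ near $1$ now has mean curvature $H$. The metric does not depend on $k$.

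Let $M_k$ be the union of $\Gamma_{a_k}$ and the graph
\[
z=-(1-a_k)+\int_{-\beta}^r\Phi(t,a_k)\,dt\pmod 1,\qquad|r|\le\beta .
\]
By \eqref{eq:match} these pieces fit together smoothly. The hypersurface $M_k$ is a graph over $\Gamma$, radial inside the tube, so it is connected, embedded and isotopic to $\Gamma$. It has mean curvature $H$ and area at least $ck$. Its second fundamental form is bounded independently of $k$, because $|A|=H$ in $\{|r|\le\beta\}$ and $\Gamma_{a_k}\to\Gamma_1$ smoothly.

\paragraph{Stability.}
On $M_k\cap\{|r|<\beta'\}$ the Killing field $\partial_z$ gives the positive Jacobi field $J_0=\la\partial_z,\nu\ra$. On $\Gamma_{a_k}$ the normal speed of the foliation gives a positive Jacobi field $J_1$. Near $r=\pm\beta$,
\[
J_1=\Big(1\mp\int_{\pm\beta}^r\partial_a\Phi(t,a_k)\,dt\Big)J_0,
\]
and this formula extends $J_1$ as a Jacobi field slightly into $\{|r|<\beta\}$.

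Let $J$ equal $J_0$ on $\{|r|\le\beta\}$ and $J_1$ on $\Gamma_{a_k}$. Since $\partial_a\Phi>0$, we have $J=\min\{J_0,J_1\}$ near $\{|r|=\beta\}$. Hence $J$ is a positive Lipschitz weak supersolution of the Jacobi equation on $M_k$. Testing with $f^2/J$ gives $Q(f)\ge0$ for every $f$, so $\Ind(M_k)=0$.
\end{proof}

\end{document}
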